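# LONG-TIME OUTPUT OF SRS ON THE FINITE INTERVAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transient stimulated Raman scattering with a broadened line is studied in a medium of finite length. For steady inputs that seed the conversion, the output approaches, up to a phase, an explicit stationary state which does not depend on the initial state of the medium. The surviving pump intensity is the smaller eigenvalue of the coherence matrix of the input. No analyticity of the data and no restriction on solitons is required.

## I. Introduction

A basic question about stimulated Raman scattering (SRS) is how much of the pump leaves a cell of given length, and with which spectrum. In the transient regime the equations have a Lax pair [1]. Leon [2] included the spread of the mismatch $k$ and reduced the finite interval problem to a linear Cauchy–Green equation. He required the pump input to be analytic in the upper half $k$-plane and the Stokes input in the lower one. Leon and Mikhailov [3] removed this condition by deriving a Riccati equation for the reflection coefficient. Kotlyarov [4] gave a Riemann–Hilbert formulation for the equivalent Maxwell–Bloch system.

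In these works the output at finite distance remains implicit, a point noted in [5]. Explicit outputs and their limits have been obtained at infinite distance [2,3,5,10].

More is known for a sharp line. There the solution tends to a similarity solution [6,7], and rigorous asymptotics in several regions of the plane are given in [8,9] for unpolarized Maxwell–Bloch media. We know of no long-time result *at finite distance for a broadened line*. One obstacle is that poles of the reflection coefficient keep crossing the real axis as time grows [3]. We obtain such a result here by a method in which these poles play no role.

With the detuning absorbed in the Stokes envelope, the dimensionless system of [2] is

$$\partial_xa_L=q\,a_Se^{2ikx},\qquad \partial_xa_S=-\bar q\,a_Le^{-2ikx},\qquad q_t=-g_0\int dk\,a_L\bar a_Se^{-2ikx},\tag{1-1}$$

for $0\le x\le1$, $t\ge0$. The data are $q(x,0)=q_0(x)$ and the value $J(k,t)=(J_L,J_S)^T$ of $(a_L,a_S)^T$ at $x=0$. Define $\Phi(k,x,t)$ by

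$$\Phi_x=U\Phi,\qquad U=\begin{pmatrix}-ik&q\\-\bar q&ik\end{pmatrix},\qquad \Phi(k,0,t)=1.\tag{1-2}$$

For real $k$ we have $\Phi\in SU(2)$ and $(a_Le^{-ikx},a_Se^{ikx})^T=\Phi J$. With $N(dk,t)=g_0JJ^\dagger dk$, the system becomes

$$q_t=-S_{12},\qquad S(x,t)=\int\Phi\,N(dk,t)\,\Phi^\dagger.\tag{1-3}$$

The entries $S_{11}$ and $S_{22}$ are the total pump and Stokes intensities. We allow $N$ to be any Hermitian matrix measure of finite total variation, which includes sharp lines, multimode inputs and partially coherent inputs. Its *coherence matrix* is

$$\Gamma(y,t)=\int e^{-2iky}N(dk,t).\tag{1-4}$$

For a steady input, put $I_L=\Gamma_{11}(0)$ and $I_S=\Gamma_{22}(0)$. The eigenvalues of $\Gamma(0)$ are

$$n_\pm=\tfrac12\Big[I_L+I_S\pm\sqrt{(I_L-I_S)^2+4|\Gamma_{12}(0)|^2}\Big].\tag{1-5}$$

The long-time results use two hypotheses.

**(H1)** $N$ does not depend on $t$, $\Gamma\in C^3[0,1]$, and $\delta=n_+-n_->0$.

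**(H2)** There is no interval $[0,\varepsilon]$, $\varepsilon>0$, on which $S(x,0)={\rm diag}(n_+,n_-)$.

Derivatives at $y=0$ are one-sided, so (H1) admits Lorentzian lines as well as all spectra with a finite third moment. A common pulse shape $p(t)N(dk)$ reduces to a steady input in the time variable $\int_0^tp$.

Hypothesis (H2) says that the conversion is seeded. It is automatic if $\Gamma_{12}(0)\neq0$. It is also necessary, because if it fails then $q_0$ is a stationary solution on $[0,\varepsilon]$.

We will show that, for every $q_0\in L^2(0,1)$ satisfying (H2) and at every distance $x>0$, the pump and Stokes intensities tend in the time mean to $n_-$ and $n_+$. We also find the limit of each $k$-component (Theorem 2). The convergence holds without averaging, and with a rate, when $\Gamma_{12}(0)\ne0$ and $q_0\in C^1$. It also holds without averaging for a medium at rest, when $\Gamma$ is smooth and $\Gamma_{12}$ has a zero of finite order at the origin (Theorem 3).

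Sections II–IV put the known solution [3,4] in the form that we need. They use the Marchenko equation [11] and the linear fractional evolution of Weyl functions, as in the work of Sakhnovich [12]. The description of a solution by a moving subspace goes back to Sato and to Segal and Wilson [13], and the convergence mechanism resembles the sorting property of the Toda flow [14]. The new results are in Sections V and VI.

## II. The spectral problem on the finite interval

*Convolution algebra.* Write $\hat f(k)=\int_0^\infty f(y)e^{2iky}dy$. Let $\mathcal A$ be the commutative Banach algebra of sums $c+f$, with *constant term* $c\in\mathbb C$ and *kernel* $f\in L^2(0,1)$. The product of two kernels is $\int_0^yf(y-s)g(s)ds$, and $\mathcal A$ acts by the same formula on $L^2(0,x)$ for each $x\le1$.

Volterra convolutions are quasi-nilpotent. Hence $c+f$ is invertible exactly when $c\neq0$, and its inverse and square root are then given by power series. These operations and the exponential preserve the class $C^j[0,1]$ of the kernels.

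If the kernels are extended to $[0,\infty)$ with compact support, the same operations can be performed on the *symbols* $c+\hat f(k)$ in a half-plane ${\rm Im}\,k\ge\eta$, with $\eta$ large. The result on $(0,1)$ does not depend on the extension. We use one letter for an element and its symbol.

Scalar products are antilinear in the first argument. On $L^2(0,x)$ put $\tilde u(y)=\overline{u(x-y)}$. A change of variable gives

$$\widetilde{\rho u}=\rho^\dagger\tilde u,\qquad\rho\in\mathcal A.\tag{2-1}$$

*Basic definitions.* Let $q\in L^2(0,1)$ and $f^*(k)=\overline{f(\bar k)}$. By the symmetry of (1-2),

$$\psi(k,x):=e^{ikx}\Phi^{-1}=\begin{pmatrix}e^{2ikx}a^*&b\\-e^{2ikx}b^*&a\end{pmatrix},\qquad\det\psi=e^{2ikx},\tag{2-2}$$

$$\partial_xb=-q\,e^{2ikx}a^*,\qquad\partial_xa=q\,e^{2ikx}b^*.\tag{2-3}$$

Thus $a=1+\hat A$ and $b=\hat B$, where the kernels are supported in $0\le y\le x$ and solve

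$$B(x,y)=-q(y)-\int_y^xq(s)\bar A(s,s-y)\,ds,\qquad A(x,y)=\int_y^xq(s)\bar B(s,s-y)\,ds.\tag{2-4}$$

The iteration of (2-4) converges in $L^2(dy)$ by Minkowski's inequality. If $q$ is continuous, so are $A$ and $B$. If $q\in C^1$, they are $C^1$, as one sees by substituting $s\to y+s$ and differentiating first in $x$ and then in $y$.

The reflection coefficient is $\rho=b/a$, with kernel $R$. From (2-3) we get $\partial_x(b/a)=-qe^{2ikx}/a^2$, whose kernel is supported in $y\ge x$. So $R(y)$ does not depend on $x$ once $x>y$, and $\rho$ is a single element of $\mathcal A$, without constant term.

*The spectral subspace.* Let $\Pi$ be the orthogonal projector of $L^2(0,x;\mathbb C^2)$ onto the graph

$$\mathcal G_x=\{(\rho u,u):\ u\in L^2(0,x)\}.\tag{2-5}$$

The matrix $\psi$ is bounded and analytic for ${\rm Im}\,k>0$, and unitary for real $k$. Multiplication by $\psi$ therefore defines an isometry of $L^2(0,\infty;\mathbb C^2)$. Its range contains $L^2(x,\infty;\mathbb C^2)$, because $e^{2ikx}\psi^{-1}$ is also bounded.

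On $(0,x)$ the factor $e^{2ikx}$ acts as zero. By (2-2), the first column of $\psi$ is there equal to the second one multiplied by $\psi_{21}/a$. The range of $\psi$ is thus $\mathcal G_x\oplus L^2(x,\infty;\mathbb C^2)$.

Put $f_k(y)=e^{-2i\bar ky}$, and define the matrix $K$ by $\xi^\dagger K(k,k')\xi'=\langle f_k\xi,\Pi f_{k'}\xi'\rangle$ for $\xi,\xi'\in\mathbb C^2$. The adjoint of the isometry maps $f_{k'}\xi'$ to $f_{k'}\psi(k')^\dagger\xi'$. It follows that

$$K(k,k')=\frac{\psi(k)\psi(k')^\dagger-e^{2i(k-\bar k')x}}{-2i(k-\bar k')},\tag{2-6}$$

first in the upper half-plane and then for real $k,k'$ by continuity. For real $k,k'$ we have $\partial_x[\Phi(k)^\dagger\Phi(k')]=i(k-k')\Phi(k)^\dagger\sigma_3\Phi(k')$. This gives $K(k,k)=\int_0^x\Phi^\dagger\,{\rm diag}(0,1)\,\Phi\,dy$, and so

$$\int{\rm tr}\,[K(k,k)N(dk)]=\int_0^xS_{22}(y)\,dy.\tag{2-7}$$

## III. Inverse spectral problem

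*The linear integral equation.* The kernels $A$ and $B$ are recovered from $R$ as follows.

**Proposition.** *For $q\in L^2(0,1)$, the pair $A(x,\cdot)$, $B(x,\cdot)$ is the unique solution in $L^2(0,x)$ of*

$$(1+\rho\rho^\dagger)B=R,\qquad A=-\rho^\dagger B.\tag{3-1}$$

*In particular, $R$ on $(0,x)$ determines $\Phi$ and $q$ on $(0,x)$. Conversely, every continuous $R$ comes from a continuous potential, namely $q(x)=-B(x,x)$.*

*Proof.* On $(0,x)$ we have $b=\rho a$ and $\psi_{11}=\rho\psi_{21}$. In terms of kernels these read $B=R+\rho A$ and $\tilde A=-\rho\tilde B$, which is (3-1) by (2-1). The solution is unique because $1+\rho\rho^\dagger\ge1$.

Now let $R$ be continuous. The operator $\rho\rho^\dagger$ has the continuous kernel $\int_0^{\min(y,s)}R(y-\sigma)\bar R(s-\sigma)d\sigma$, which does not depend on $x$. Hence the solution of (3-1) is continuous, and differentiable in $x$. With $q(x)=-B(x,x)$, differentiation gives

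$$\partial_xB=\rho\,\partial_xA,\qquad\partial_xA=q(x)\tilde R-\rho^\dagger\partial_xB.$$

By (2-1), the unique solution of this system is $\partial_xB=-q(x)\tilde A$, $\partial_xA=q(x)\tilde B$. Together with $A(x,x)=0$, this is (2-4). Finally, $B=R+\rho A$ says that $R$ is the kernel of $b/a$. ∎

*Energy of the medium.* Let $\mathcal E(x)=\int_0^x|q|^2dy$. For continuous $q$, evaluating $A(x,0)$ from both (2-4) and (3-1) gives

$$\mathcal E(x)=\langle R,(1+\rho\rho^\dagger)^{-1}R\rangle=\|A\|^2+\|B\|^2.\tag{3-2}$$

## IV. Lax pair and general evolution

*Solution for arbitrary data.* Let $V(t)$ be the matrix over $\mathcal A$ with kernel $\Gamma(\cdot,t)$, and define $W$ by

$$W_t=VW,\qquad W(0)=1.\tag{4-1}$$

**Theorem 1.** *Let $q_0\in L^2(0,1)$, with reflection coefficient $\rho_0$. Let $N$ be measurable in $t$, with total variation $|N|$ locally integrable in $t$. Then (1-3) has a unique global solution, obtained from (3-1) with*

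$$\mathcal G_x(t)=W(t)\,\mathcal G_x(0),\qquad\text{that is,}\qquad\rho(t)=\frac{W_{11}\rho_0+W_{12}}{W_{21}\rho_0+W_{22}}.\tag{4-2}$$

*It satisfies*

$$\partial_t\mathcal E(x,t)=S_{22}(x,t)-S_{22}(0,t).\tag{4-3}$$

*Proof.* For real $k$, unitarity gives $\|\Phi_q-\Phi_{q'}\|\le\|q-q'\|_{L^1}$. So the map $q\mapsto S$ is bounded and globally Lipschitz from $L^2$ to $C[0,1]$, with constants proportional to $|N|$. Picard iteration gives existence and uniqueness. From (1-2) we get $\partial_xS_{22}=-2{\rm Re}(\bar qS_{12})=\partial_t|q|^2$, which is (4-3).

For ${\rm Im}\,k>0$ put

$$V(k,x,t)=\frac i2\int\frac{\Phi(\lambda,x,t)N(d\lambda,t)\Phi(\lambda,x,t)^\dagger}{k-\lambda}.$$

This is the transform of a bounded kernel, equal to $\Gamma$ when $x=0$. By (1-2) and (1-3),

$$V_x-[U,V]=-\tfrac12[\sigma_3,S]=U_t.$$

Hence $\partial_x(\Phi^{-1}V\Phi)=\partial_x(\Phi^{-1}\Phi_t)$, and integration in $x$ gives $\psi_t=V(k,0,t)\psi-\psi V(k,x,t)$.

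Thus $\psi(t)=W\psi(0)W_1^{-1}$, where $W_1$ solves (4-1) with $V(k,x,t)$ and is invertible over $\mathcal A$. Taking ranges on $(0,x)$ gives (4-2). The denominator in (4-2) has constant term $1$, so it is invertible. ∎

Formula (4-2) solves the Riccati equation $\rho_t=V_{12}+(V_{11}-V_{22})\rho-V_{21}\rho^2$ of [3]. The linear evolution of [2] is the case $V_{21}=0$.

*Stationary states.* Let $N$ be steady, and suppose that $\mathcal G_x(0)$ is invariant under $V$. By (4-2), $q$ is then stationary on $(0,x)$, so $S_{12}=0$ there. By (4-3) and the conservation of ${\rm tr}\,S$,

$$S(y,t)=\Gamma(0)={\rm diag}(I_L,I_S),\qquad0\le y\le x.\tag{4-4}$$

*Inputs with a prescribed kernel.* Let $X\in C^2[0,1]$ be a matrix kernel with $X(0)$ Hermitian. Extend it to a compactly supported $C^2$ function on $[0,\infty)$. Then $\hat X=iX(0)/2k+O(k^{-2})$, so the Hermitian measure

$$N_X=\pi^{-1}(\hat X+\hat X^\dagger)\,dk\tag{4-5}$$

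has a density $O((1+k^2)^{-1})$. By Fourier inversion, its coherence matrix on $[0,1]$ is $X$.

## V. Long-time solution of SRS

*The limit state.* Assume (H1). Choose $\Theta\in SU(2)$ with $\Theta^\dagger\Gamma(0)\Theta={\rm diag}(n_-,n_+)$, and let $\gamma$ be the matrix over $\mathcal A$ with kernel $\Theta^\dagger\Gamma'(y)\Theta$. Let $\iota\in\mathcal A$ have kernel $1$, so that its symbol is $i/2k$. Then

$$\Theta^\dagger V\Theta=\iota M,\qquad M={\rm diag}(n_-,n_+)+\gamma.$$

Put $d=M_{22}-M_{11}$ and

$$w=\sqrt{d^2+4\gamma_{12}\gamma_{21}},\qquad\rho_\infty=\frac{2\gamma_{12}}{d+w},\qquad\mu=-\frac{2\gamma_{21}}{d+w},\tag{5-1}$$

where $w$ has constant term $\delta$. All these kernels are $C^2$. With $w_\pm=({\rm tr}\,M\pm w)/2$, direct multiplication gives

$$V=E\,{\rm diag}(\iota w_-,\iota w_+)\,E^{-1},\qquad E=\Theta\begin{pmatrix}1&\rho_\infty\\\mu&1\end{pmatrix}.\tag{5-2}$$

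Let $q_\infty$ and $\Phi_\infty$ be obtained from $\rho_\infty$ by the Proposition, and put $\Psi=\Phi_\infty\Theta^\dagger$. These objects do not depend on $t$ or on $q_0$. The graph of $\rho_\infty$ is invariant under $\Theta^\dagger V\Theta$, so (4-4) gives

$$\int\Psi\,N(dk)\,\Psi^\dagger={\rm diag}(n_-,n_+),\qquad0\le x\le1.\tag{5-3}$$

**Theorem 2.** *Let $q_0\in L^2(0,1)$, and assume (H1) and (H2). There is a real phase $\theta(x,t)$, independent of $k$, such that*

$$\Delta(k,x,t)=\|\Phi(k,x,t)-e^{i\theta\sigma_3}\Psi(k,x)\|$$

*satisfies, for all real $k$ and all $x\in(0,1]$,*

$$\lim_{T\to\infty}\frac1T\int_0^T\Delta(k,x,t)^2dt=0,\qquad\lim_{t\to\infty}\int_0^1\Delta(k,y,t)^2dy=0.\tag{5-4}$$

*The same limits hold with $\|S-{\rm diag}(n_-,n_+)\|$ in place of $\Delta$. Moreover, $\mathcal E(x,t)/t\to n_+-I_S$ for every $x\in(0,1]$.*

*Proof of the Theorem.* The first step is a bound on $T_t=e^{-t\iota w}$. Since $\gamma(k)=O(1/k)$, we have $-2ik/w=-2ik/\delta+O(1)$ uniformly in a half-plane. The real part of this quantity is therefore at least $1$ for ${\rm Im}\,k\ge\eta$, if $\eta$ is large. It follows that ${\rm Re}(iw/2k)\ge|w/2k|^2$, and so, for some $c>0$,

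$$|T_t(k)|\le e^{-ct/|k|^2},\qquad{\rm Im}\,k\ge\eta.\tag{5-5}$$

By Plancherel's formula on ${\rm Im}\,k=\eta$ and dominated convergence, $T_tu\to0$ for every $u\in L^2(0,x)$.

The second step is the convergence of the subspaces. Put $(\beta,\alpha)^T=E^{-1}(\rho_0,1)^T$. By (4-2) and (5-2),

$$\mathcal G_x(t)=\{E(\beta T_tu,\ \alpha u)^T:\ u\in L^2(0,x)\}.\tag{5-6}$$

Suppose that $\alpha$ acts as zero on some $L^2(0,\varepsilon)$. Then $\beta$ is invertible, and $\mathcal G_\varepsilon(0)=\{E(u,0)^T\}$ is invariant under $V$. The constant terms show that $(0,1)^T$ is an eigenvector of $\Gamma(0)$ for $n_-$. So (4-4) contradicts (H2).

We now use Titchmarsh's theorem [15]: if the convolution of two integrable functions vanishes on $(0,x)$, then they vanish on intervals $(0,x_1)$ and $(0,x_2)$ with $x_1+x_2\ge x$. It shows that $\alpha$ is injective on $L^2(0,x)$, even when its constant term is zero. By (2-1), $\alpha^\dagger$ is also injective, so $\alpha$ has dense range.

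Let $\mathcal G^\infty=\{E(0,u)^T\}$ be the image under $\Theta$ of the graph of $\rho_\infty$, and let $\Pi^\infty$ be its projector. By (5-6) and the first step, ${\rm dist}(f,\mathcal G_x(t))\to0$ for every $f\in\mathcal G^\infty$.

The antiunitary map $(f_1,f_2)\mapsto(\tilde f_2,-\tilde f_1)$ commutes with $\Theta$. By (2-1), it sends each graph (2-5) onto its orthogonal complement. So the same convergence holds for the complements, and $\Pi(t)\to\Pi^\infty$ strongly.

The third step returns to the fields. The matrix $K^\infty$ of $\Pi^\infty$ is given by (2-6) with $\Psi$ in place of $\Phi$, and $K\to K^\infty$ pointwise. Define

$$h(x,t)=\Phi(0,x,t)\Psi(0,x)^\dagger\in SU(2).$$

Setting $k'=0$ in (2-6) gives, for real $k$,

$$\|\Phi(k)-h\Psi(k)\|=2|k|\,\|(K-K^\infty)(k,0)\|\longrightarrow0.\tag{5-7}$$

By dominated convergence, (5-3) and (2-7), we have for each $x$

$$S=h\,{\rm diag}(n_-,n_+)\,h^\dagger+o(1),\qquad\text{so that}\qquad S_{22}=n_+-\delta|h_{12}|^2+o(1),\tag{5-8}$$

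$$\int_0^xS_{22}(y,t)\,dy=n_+x+o(1).\tag{5-9}$$

The last step shows that $h$ becomes diagonal. The errors in (5-8) are uniformly bounded, so (5-9) at $x=1$ gives $\int_0^1|h_{12}|^2dy\to0$.

Next, $\mathcal E$ is nondecreasing in $x$. By (4-3) and (5-9),

$$\mathcal E(x,t)\ge\frac1x\int_0^x\mathcal E(y,t)\,dy=(n_+-I_S)\,t+o(t).\tag{5-10}$$

On the other hand, (4-3) and (5-8) give

$$\mathcal E(x,t)=(n_+-I_S)\,t-\delta\int_0^t|h_{12}(x,s)|^2ds+o(t).$$

The last integral is therefore $o(t)$. With $\theta=\arg h_{11}$ we have $\|h-e^{i\theta\sigma_3}\|^2\le2|h_{12}|^2$, and all the assertions follow from (5-7) and (5-8). ∎

*The output.* In the sense of (5-4), the spectra leaving the medium are

$$|a_L(k,1,t)|\to|(\Psi(k,1)J)_1|,\qquad|a_S(k,1,t)|\to|(\Psi(k,1)J)_2|.$$

Under the hypotheses of the theorem we note three consequences.

1. The residual pump $n_-$ does not depend on the length of the medium. It vanishes exactly when $J_L(k)$ and $J_S(k)$ are proportional, by the case of equality in the Cauchy–Schwarz inequality.

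2. The limit of $\mathcal E(x,t)/t$ is the same for all $x>0$, so the excitation concentrates at the entrance. The output spectra nevertheless depend on the length in general, through $q_\infty$. For instance, $q_\infty(0)=-(\Theta^\dagger\Gamma'(0)\Theta)_{12}/\delta$.

3. Take the analytic data of [2], with $J_L$ and $J_S^*$ in the Hardy class $H^2$ of the upper half-plane, and let $I_L>I_S$. Then $\Gamma_{21}(y)=0$ for $y\ge0$, the matrix $\Theta$ is off-diagonal, and $\gamma_{12}=0$. Hence $q_\infty=0$, and the two spectra are *exchanged*: $|a_L|\to|J_S|$ and $|a_S|\to|J_L|$.

For example, let $J_L=1/(k+i\kappa)$ with $\kappa>0$, let $q_0=0$, and let $0<\epsilon<1$. The seed $J_S=\epsilon/(k+i\kappa)$ depletes the pump completely. The seed $J_S=\epsilon/(k-i\kappa)$ has the same intensity spectrum, but it leaves the fraction $\epsilon^2$ of the pump.

## VI. Pointwise limit from the scaling symmetry

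We now remove the averages from (5-4). The sign $\lesssim$ denotes an inequality up to a constant which does not depend on $x$ or $t$.

**Theorem 3.** *Assume (H1) and $N\ge0$.*

*(a) Let $\Gamma_{12}(0)\neq0$ and $q_0\in C^1[0,1]$. Then for $t\ge2$, $0<x\le1$ and $k$ in a bounded set,*

$$|S_{11}(x,t)-n_-|+\Delta(k,x,t)^2\lesssim\frac{\log t}{x\sqrt t},\qquad|q(x,t)|^2\lesssim\frac{\sqrt t\,\log t}{x^2}.\tag{6-1}$$

*(b) Let $q_0=0$ and $\Gamma\in C^\infty[0,1]$, and let $\Gamma_{12}$ have a zero of finite order $m\ge1$ at $y=0$. Then $\Delta\to0$ and $S\to{\rm diag}(n_-,n_+)$ as $t\to\infty$, for all real $k$ and all $x\in(0,1]$.*

Hypothesis (H2) holds in both cases, since in case (b) we have $S_{12}(x,0)=\Gamma_{12}(x)$. The two seeds of the last example fall under (a) and (b) respectively.

The proof rests on an exact identity. It replaces the relation $(xq)_x=tq_t$ satisfied by the sharp-line similarity solution [6].

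*Variation of the energy.* By (3-1) and (3-2), a variation $\dot\rho$ produces $\dot{\mathcal E}=2{\rm Re}\langle B,\dot\rho\,a\rangle$. Suppose that

$$\dot\rho=X_{12}+(X_{11}-X_{22})\rho-X_{21}\rho^2,\tag{6-2}$$

where $X$ is a matrix over $\mathcal A$ without constant term. Then $\dot\rho\,a=(X_{11}b+X_{12}a)-\rho(X_{21}b+X_{22}a)$. Write $\psi_2=(b,a)^T$ and $e_2=(0,1)^T$. Using $A=-\rho^\dagger B$ and Plancherel's formula, we find

$$\dot{\mathcal E}=\frac2\pi\,{\rm Re}\int(\psi_2-e_2)^\dagger\hat X\psi_2\,dk,\qquad|\dot{\mathcal E}|\lesssim\|X\|_{L^2}\sqrt{\mathcal E}.\tag{6-3}$$

The bound uses (3-2) and $|\psi_2|=1$ on the real axis.

The function $e_2^\dagger\hat X(\psi_2-e_2)$ is a sum of products of two $H^2$ functions, so its integral is zero. Hence, when $X$ is as in (4-5),

$$\dot{\mathcal E}=S^X_{22}(x)-X_{22}(0),\qquad S^X=\int\Phi\,N_X(dk)\,\Phi^\dagger.\tag{6-4}$$

*The scaling identity.* In both cases of the theorem, $q(\cdot,t)$ is continuous and $R(\cdot,t)\in C^1$. The map $D(c+f)=(yf)'$ is a derivation on elements with $C^1$ kernels, and it acts on symbols as $-k\partial_k$.

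The potential $sq(sx)$ has the kernel $sR(sy)$ and the energy $s\mathcal E(sx)$. Differentiating at $s=1$ from below, we see that the variation $\dot\rho=D\rho$ produces

$$\dot{\mathcal E}=\mathcal E+x|q|^2.\tag{6-5}$$

To compute $D\rho$ in another way, we first find $\alpha_1,\beta_1\in\mathcal A$ with $D\alpha=\alpha_1\alpha$ and $D\beta=\beta_1\beta$.

In case (a), the constant term $\Theta^\dagger e_2$ of $(\beta,\alpha)^T$ has two nonzero components, because $e_2$ is not an eigenvector of $\Gamma(0)$. So $\alpha$ and $\beta$ are invertible, and $\alpha_1,\beta_1$ exist and have no constant term. We put $m=0$ in this case.

In case (b), $\Gamma(0)$ is diagonal. Up to an invertible factor, $(\beta,\alpha)$ equals $(-\rho_\infty,1)$ if $I_S>I_L$, and $(1,-\mu)$ if $I_L>I_S$. By (5-1), the non-invertible component is $\Gamma_{12}'$ times an invertible element. It is therefore $\iota^m$ times an invertible element with smooth kernel. Since $D\iota^m=m\iota^m$, its coefficient $\beta_1$ or $\alpha_1$ has constant term $m$, while the other coefficient has none.

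Now $\rho(t)=z_1/z_2$, where $z=E(\beta e^{t\iota w_-},\alpha e^{t\iota w_+})^T$. Applying $D$ gives

$$Dz=\big[{\rm diag}(m,0)+X_0+tX_1\big]z,$$

$${\rm diag}(m,0)+X_0=(DE)E^{-1}+E\,{\rm diag}(\beta_1,\alpha_1)E^{-1},$$

$$X_1=E\,{\rm diag}\big(D(\iota w_-),D(\iota w_+)\big)E^{-1}.$$

The matrices $X_0$ and $X_1$ have no constant term and do not depend on $t$. The kernel of $X_1$ is $C^2$, with $X_1(0)=\Gamma(0)$.

Thus $D\rho$ is the sum of $m\rho$ and of (6-2) with $X=X_0+tX_1$. We combine (6-3), (6-4) and (6-5), and use the bound $\mathcal E\lesssim t$ which follows from (4-3). The result is

$$\mathcal E+x|q|^2=t\,(S^{X_1}_{22}-I_S)+2m\|B\|^2+O(\sqrt t).\tag{6-6}$$

The subspace $\mathcal G^\infty$ is invariant under $X_1$. Hence (5-3) holds with $N_{X_1}$ in place of $N$, and (5-8) holds with $S^{X_1}$ in place of $S$.

*Proof of (a).* The first step is to estimate $K-K^\infty$. We work in the basis rotated by $\Theta^\dagger$. By (5-6), with $r=\beta/\alpha$, the subspace $\mathcal G_x(t)$ is then the graph of $\rho_\infty+Z$, where

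$$Z=\frac{rT_t(1-\mu\rho_\infty)}{1+\mu rT_t}.$$

Increase $\eta$ until $|\mu r|\le1/2$ on ${\rm Im}\,p\ge\eta$. Then (5-5) gives $|Z(p)|\lesssim e^{-ct/|p|^2}$ on that half-plane.

For real $k$ and a unit vector $\xi$, write $f=f_k\xi$ as the orthogonal sum

$$f=(\rho_\infty u,u)+(v,-\rho_\infty^\dagger v).$$

Then $\|u\|,\|v\|\le1$, $u=f_k\xi_2+\rho_\infty^\dagger v$ and $v=f_k\xi_1-\rho_\infty u$. The kernel of $\rho_\infty$ is $C^1$, so $\rho_\infty u$ and $\rho_\infty^\dagger v$ are bounded and have derivatives bounded in $L^2$. Integration by parts gives, uniformly in $k$ and $x$,

$$|\hat u(p)|+|\hat v(p)|\lesssim\ell_k(p):=|p-k|^{-1}+|p|^{-1},\qquad{\rm Im}\,p=\pm\eta.$$

Let $\Lambda=\sqrt t/\log t$. For $|k|\le\Lambda$ we have

$$\int_{{\rm Im}\,p=\eta}e^{-ct/|p|^2}\ell_k(p)^2\,|dp|\lesssim t^{-1/2}.$$

Indeed, for $|p|\ge2\Lambda$ the integrand is $\lesssim\min(|p|^{-2},t^{-1})$, and for $|p|<2\Lambda$ the exponential is at most $e^{-(c/4)\log^2t}$.

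Let $f',u',v'$ correspond in the same way to $|k'|\le\Lambda$. Parseval's formula on the lines ${\rm Im}\,p=\pm\eta$, the relation (2-1) and the Cauchy–Schwarz inequality give

$$\|Zu\|+\|Z^\dagger v\|\lesssim t^{-1/4},\qquad|\langle v',Zu\rangle|\lesssim t^{-1/2}.\tag{6-7}$$

Put $\zeta=(-Zu,Z^\dagger v)$. Then

$$f=((\rho_\infty+Z)u,u)+(v,-(\rho_\infty+Z)^\dagger v)+\zeta,$$

so that $(\Pi-\Pi^\infty)f=(Zu,0)+\Pi\zeta$. This vector has norm $\lesssim t^{-1/4}$. Taking its product with $f'$, we get

$$\langle f',(\Pi-\Pi^\infty)f\rangle=\langle v',Zu\rangle+\langle Zu',v\rangle+\langle(\Pi-\Pi^\infty)f',\zeta\rangle.$$

By (6-7) and (5-7), it follows that for $|k|,|k'|\le\Lambda$

$$\|(K-K^\infty)(k,k')\|\lesssim t^{-1/2},\qquad\|\Phi(k)-h\Psi(k)\|\lesssim|k|\,t^{-1/2}.\tag{6-8}$$

The second step is to integrate over $k$. Since $N\ge0$ and $\Gamma$ is Lipschitz, we have for $\lambda\ge1$

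$${\rm tr}\,N(|k|>\lambda)\le2\lambda\int_0^{1/\lambda}{\rm Re\,tr}\,[\Gamma(0)-\Gamma(y)]\,dy\lesssim\frac1\lambda.$$

The total variation of $N_{X_1}$ satisfies the same bound. Each of these two measures therefore has mass $\lesssim1/\Lambda$ outside $[-\Lambda,\Lambda]$, and first absolute moment $\lesssim\log t$ inside.

We use (6-8) inside this interval, and $\|K\|,\|K^\infty\|,\|\Phi\|,\|\Psi\|\le1$ outside. The errors in (5-8), for both $S$ and $S^{X_1}$, and in (5-9) are then $O(t^{-1/2}\log t)$, uniformly in $x$.

Consequently (5-10) becomes $(n_+-I_S)t-\mathcal E\lesssim x^{-1}\sqrt t\log t$. The identity (6-6) with $m=0$ now gives

$$x|q|^2+\delta\,t\,|h_{12}|^2=(n_+-I_S)t-\mathcal E+O(\sqrt t\log t)\lesssim\frac{\sqrt t\,\log t}x.$$

Together with (5-8) and (6-8), this proves (6-1). ∎

*Proof of (b).* By (6-6), (5-8) for $S^{X_1}$, and Theorem 2,

$$x|q|^2+\delta\,t\,|h_{12}|^2=2m\|B\|^2+o(t).$$

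It remains to show that $\|B\|^2=o(t)$.

Replace $\Gamma_{12}$ by $\Gamma_{12}/\sqrt2$ and $\Gamma_{21}$ by $\sqrt2\,\Gamma_{21}$. This leaves $\Gamma(0)$ unchanged, and by (4-5) the new kernel is the coherence matrix of a Hermitian measure. By (4-2), the new solution with $q_0=0$ has the reflection coefficient $\rho/\sqrt2$.

Theorem 2 does not require $N\ge0$, so it applies to this solution. Its energy $\mathcal E^\circ$ therefore satisfies $\mathcal E-\mathcal E^\circ=o(t)$. By (3-2),

$$\mathcal E-\mathcal E^\circ=\langle R,(1+\rho\rho^\dagger)^{-1}(2+\rho\rho^\dagger)^{-1}R\rangle\ge\tfrac12\|B\|^2.$$

Hence $h_{12}\to0$, and (b) follows from (5-7) and (5-8). ∎

*Scope of the results.* The sharp-line similarity solution oscillates with amplitude $|q|\sim t^{1/4}x^{-3/4}$ [5,6], so the bound on $q$ in (6-1) has the optimal power of $t$. We have not treated the case $n_+=n_-$, or a finite dephasing time. We also leave open whether the averages in (5-4) can be removed for all data satisfying (H1) and (H2).
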